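\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Gel'fand's inverse problem on graphs\\ with a bounded number of boundary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Gel'fand problem asks for a finite graph, its weights and a potential, given the eigenvalues of the Schr\"odinger operator and the values of the eigenfunctions on a set $B$ of vertices. The known sufficient conditions imply unique continuation from $B$, and on a lattice they force $B$ to be comparable in size to a whole side. We show that for generic coefficients $B$ need not grow with the graph. First, \emph{every} finite connected graph with almost every potential is determined by the data at any \emph{one} vertex, if the weights are known to lie in a countable set. Second, we let the weights be unknown real numbers. Then four vertices determine every $4$-connected triangulation of the sphere and every cyclically $4$-edge-connected cubic graph, and $2d$ vertices determine a cube of any size in $\Z^d$. This holds for almost all weights, among all weighted graphs with no more edges. For the triangulations the number four is optimal.
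\end{abstract}

\section{Introduction}

This paper concerns Gel'fand's inverse boundary spectral problem on a finite weighted graph when very few vertices can be observed. The data are the eigenvalues of a Schr\"odinger operator and the values of its eigenfunctions at the observed vertices. The unknowns are the graph, the weights and the potential.

A compact connected Riemannian manifold is determined by its boundary spectral data \cite{BK}, and it is enough to know the eigenfunctions on an arbitrarily small open part of the boundary \cite{KKL}. The discrete counterpart of the second statement would be that a fixed number of vertices determines a graph of any size. We prove theorems of this kind.

Let $(X,E)$ be a graph with $N$ vertices, vertex weights $\mu_x>0$ and edge weights $g_{xy}>0$. For a potential $q:X\to\R$, consider
\begin{equation}\label{eq:eigen}
(-\Delta+q)\phi_j=\lambda_j\phi_j,\qquad \Delta u(x)=\frac1{\mu_x}\sum_{y\sim x}g_{xy}\big(u(y)-u(x)\big).
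\end{equation}
We are given a nonempty set $B\subseteq X$ of boundary vertices and the pairs $(\lambda_j,\phi_j|_B)$.

Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL1,BILL2} solved this problem in the class of graphs that satisfy their Two-Points Condition. That condition guarantees, for all weights and potentials, that no eigenfunction vanishes on $B$. Any condition with this property forces $|B|$ to be at least the largest eigenvalue multiplicity that the graph can carry, which is at least $n$ for the $n\times n$ square lattice. On the other hand, the data consist of $(|B|+1)N$ numbers, and a graph of bounded degree has only $O(N)$ coefficients. So one may hope that a bounded set $B$ suffices once a null set of coefficients is discarded. The difficulty is that the second graph is unknown and its coefficients may be exceptional.

\subsection{Finite graphs and main results}

All graphs are finite and simple. For $G=(X,E)$ and $U\subseteq X$, we write $G[U]$ for the induced subgraph and $\p U$ for the set of vertices outside $U$ that have a neighbour in $U$. A \emph{weighted graph} $\GG=(X,E,\mu,g)$ is a connected graph with positive weights on its vertices and edges.

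\begin{definition}
The \emph{boundary spectral data} of $(\GG,q)$ are $(\lambda_j,\phi_j|_B)_{j=1}^N$, where the $\phi_j$ are real solutions of \eqref{eq:eigen} forming an orthonormal basis of $L^2(X,\mu)$. Two pairs $(\GG,q)$ and $(\GG',q')$ with $B\subseteq X\cap X'$ \emph{have the same data} if these collections coincide for some choice of eigenfunctions.
\end{definition}

This is the formulation of \cite{BILL2}. If we attach a pendant vertex to each vertex of $B$ and impose the Neumann condition there, we obtain exactly the Neumann boundary spectral data of \cite{BILL1}.

The symmetric matrix $H=\mu^{1/2}(-\Delta+q)\mu^{-1/2}$ has the entries
\[
H_{xy}=-\frac{g_{xy}}{\sqrt{\mu_x\mu_y}}\quad(x\sim y),\qquad H_{xx}=q(x)+\frac1{\mu_x}\sum_{y\sim x}g_{xy},
\]
and vanishes elsewhere. The data depend only on $H$ and $\mu|_B$.

\begin{definition}
The pairs $(\GG,q)$ and $(\GG',q')$ are \emph{equivalent} if there is a bijection $\Phi:X\to X'$, equal to the identity on $B$, such that $H'_{\Phi(x)\Phi(y)}=H_{xy}$ for all $x,y\in X$.
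\end{definition}

For pairs with the same data, equivalence gives all the conclusions of \cite[Theorems 1 and 2]{BILL1}. Indeed, $\Phi$ is a graph isomorphism, and we use it to identify $X'$ with $X$. If $\mu=\mu'$, then $g=g'$ and $q=q'$. If $q=q'=0$, then both $\sqrt\mu$ and $\sqrt{\mu'}$ span $\ker H$ and they agree on $B$ (Lemma \ref{lem:conj}), so $\mu=\mu'$ and $g=g'$.

Our first theorem has no geometric hypothesis on either graph.

\begin{main}\label{thm:one}
Let $\mathcal W\subset(0,\infty)$ be countable. Let $\GG$ be a weighted graph whose weights $\mu,g$ take values in $\mathcal W$, and let $B=\{a\}$ consist of any one vertex. Then the following holds for almost every $q\in\R^X$. If $\GG'$ has weights in $\mathcal W$, $q'$ is any real potential, and $(\GG',q')$ has the same data as $(\GG,q)$, then the two pairs are equivalent.
\end{main}

Next we let the weights be arbitrary real numbers. A dense graph then has more coefficients than there are data, so we look for the sparsest graph that fits the data.

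\begin{definition}
The coefficients $(\mu,g,q)$ are \emph{generic} if, for some $s\in\R$, the $N+|E|$ entries of $H+sI$ on the diagonal and on the edges are algebraically independent over $\Q$. We say that $B$ \emph{generically determines} $G$ if, for all generic coefficients on $G$, every pair $(\GG',q')$ with the same data and with $|E'|\leqslant|E|$ is equivalent to $(\GG,q)$.
\end{definition}

For fixed $\mu$, almost every $(g,q)$ is generic. For $q=0$, almost every $(\mu,g)$ is generic (Lemma \ref{lem:ae}). Apart from the number of edges, nothing is assumed about $(\GG',q')$.

A \emph{triangulated disc} is a plane graph whose outer face is bounded by a cycle and whose other faces are triangles. A cubic graph is \emph{cyclically $4$-edge-connected} if every edge cut with at most three edges consists of the three edges at one vertex.

\begin{assumption}\label{ass}
The pair $(G,B)$ is of one of the following types.
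\begin{enumerate}[(1)]
\item $G$ is a triangulated disc, possibly with additional edges inside $B$. The set $B$ lies on the outer cycle and contains two consecutive vertices of it. Every nonempty $U\subseteq X\setminus B$ satisfies $|\p U|\geqslant4$.
\item $G$ is a cyclically $4$-edge-connected cubic graph, and $B$ contains a path on four vertices.
\item $G$ is the nearest-neighbour graph on $\{0,\dots,n\}^d$ with $n,d\geqslant2$. The set $B$ consists of the origin, $d-1$ of its neighbours, and the $d$ neighbours of the opposite corner.
\end{enumerate}
\end{assumption}

\begin{main}\label{thm:real}
Under Assumption \ref{ass}, the set $B$ generically determines $G$.
\end{main}

For triangulations we also identify the obstruction.

\begin{main}\label{thm:iff}
Let $G$ be a triangulated disc with no inner vertex of degree $3$, and let $B$ be its outer cycle. Then $B$ generically determines $G$ if and only if no triangle of $G$ has a vertex in its interior. If there is such a triangle, uniqueness fails for a nonempty open set of matrices $H$.
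\end{main}

\begin{remark}
The proof of Theorem \ref{thm:real} rests on a criterion that applies to any graph (Lemma \ref{lem:strip}). For every $3$-connected planar graph with generic coefficients, Proposition \ref{prop:planar} and Lemma \ref{lem:key} also show that the data at three vertices of a face leave only finitely many $H'$ with $|E'|\leqslant|E|$, and none with $|E'|<|E|$. We do not classify all pairs $(G,B)$ in the case of real weights, and we prove no stability estimates.
\end{remark}

\subsection{Earlier results and related inverse problems}

For a path observed at an endpoint, the problem is the classical inverse problem for Jacobi matrices \cite{Ho}. The closest earlier results for graphs of unknown structure are those of \cite{BILL1,BILL2}. They hold for all weights, and both graphs must satisfy the Two-Points Condition. Finding other types of conditions is proposed in \cite{BILL2}. On a known graph, vertex weights are reconstructed in \cite{LGGY}, and coefficients are determined from a zero forcing set in \cite{BM,WTC,MW}. Zero forcing also implies unique continuation for all weights, so it needs equally large sets $B$.

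Genericity has been used in related problems. A metric graph with rationally independent edge lengths is determined by its spectrum \cite{GS}. Jaming and Mayeli \cite{JM} use a generic potential and an expansion over shortest paths to prove phase retrieval on every connected graph. There the operator is known. Xiang \cite{Xi} proves that almost all unweighted graphs are determined by their generalized spectrum. There the graph is random, whereas in Theorem \ref{thm:one} it is arbitrary.

Several ideas in the proofs come from other subjects. The comparison of tangent spaces at a generic point is modelled on Connelly's work on bar frameworks \cite{Co}; see \cite{GTT} for frameworks on an unknown graph. The use of rigidity after deleting a vertex is suggested by Tanigawa's theorem \cite{Ta}. The commutator map of Section \ref{sec:lin} also underlies the strong spectral property \cite{BFH}. The relation between generic rank and disjoint paths is standard in control theory \cite{Wo,HGB}. For unit lengths, the hypothesis of Lemma \ref{lem:routes} is close to the notion of a distance-edge-monitoring set \cite{FKK}. Finally, we quote two structure theorems for $3$-connected graphs, on ear decompositions \cite{CM,Schm} and on Schnyder woods \cite{Schn,Fe1,Fe2}.

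\subsection{Examples}

\begin{example}
Theorem \ref{thm:one} with $\mathcal W=\{1,2,\dots\}$ covers the combinatorial and normalized Laplacians, with a random potential, on all connected graphs. These include finite Kagome lattices, for which the Two-Points Condition fails \cite{BILL1}. The restriction on the weights cannot be dropped: diagonalizing $H$ on $X\setminus\{a\}$ produces a weighted star with the same data.
\end{example}

\begin{example}
Let $G$ be a $4$-connected triangulation of the sphere, and let $B$ consist of the four vertices of two adjacent faces. Deleting their common edge shows that Assumption \ref{ass}(1) holds. No set of at most three vertices generically determines $G$. For the vertices of a triangle, which must be a face, this is Theorem \ref{thm:iff}. For any other such set it follows from Proposition \ref{prop:count} with $U=X\setminus B$, because $|E|=3N-6$. So the least number of boundary vertices is exactly four.
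\end{example}

\begin{example}
All fullerene graphs are cyclically $4$-edge-connected \cite{Do}. Hence four consecutive atoms generically determine a closed carbon cage of any size, with all its couplings. Assumption \ref{ass}(2) does not require planarity.
\end{example}

\begin{example}
Let $X=\{0,\dots,n\}^d$ with $n\geqslant d\geqslant 2$. Then $|E|\geqslant(d-1)N$, so at least $d$ boundary vertices are needed by Proposition \ref{prop:count}, and $2d$ suffice by Theorem \ref{thm:real}. For comparison, take a Jacobi matrix with eigenvalues $0,\dots,n$. Its $d$-fold Kronecker sum has only $dn+1$ distinct eigenvalues. So the Two-Points Condition and zero forcing both require $|B|\geqslant(n+1)^{d-1}/d$.
\end{example}

Section \ref{sec:pre} collects facts from linear algebra. Section \ref{sec:lin} solves the linearized problem on a known graph. Section \ref{sec:inv} passes to unknown graphs and proves the three theorems.

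\section{Preliminaries}\label{sec:pre}

Two graphs with the same data have the same number of vertices. We identify $X'$ with $X$ by any bijection that fixes $B$. The standard basis of $\R^X$ is $(e_x)$, and $H_U$ is the principal submatrix of $H$ on $U$.

\begin{lemma}\label{lem:conj}
Two pairs have the same data if and only if $\mu=\mu'$ on $B$ and there is an orthogonal matrix $O$ with
\begin{equation}\label{eq:conj}
H=OH'O^T,\qquad Oe_a=e_a\quad(a\in B).
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\Psi=(\mu_x^{1/2}\phi_j(x))_{x,j}$ is orthogonal, so $\mu_a^{-1}=\sum_j\phi_j(a)^2$. If the data agree, then $\mu=\mu'$ on $B$, and $\Psi,\Psi'$ have the same rows indexed by $B$. Take $O=\Psi\Psi'^T$. Conversely, given $O$, choose $\Psi'=O^T\Psi$.
\end{proof}

Let $U\subseteq X\setminus B$. The \emph{Dirichlet data} of $U$ are the eigenvalues $\nu_j$ of $H_U$ and the numbers $\langle He_a,\psi_j\rangle$, $a\in\p U$, where the $\psi_j$ are orthonormal eigenvectors of $H_U$ extended by zero. Suppose that we change the entries of $H$ on $U\times(U\cup\p U)$, symmetrically, and keep the Dirichlet data. The new matrix is conjugate to $H$ by an orthogonal matrix acting only on $\R^U$. So the boundary spectral data do not change.

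\begin{proposition}\label{prop:count}
If more than $|U|\,|\p U|$ edges meet some $U\subseteq X\setminus B$, then $B$ does not generically determine $G$.
\end{proposition}
\begin{proof}
Where $H_U$ has simple spectrum, the Dirichlet data locally form a smooth map into $\R^{|U|(1+|\p U|)}$, and this map has more than $|U|(1+|\p U|)$ variables. On a nonempty open set its rank is constant, so its fibres have positive dimension. This gives a generic $H$ that shares its data with infinitely many matrices on the same graph. Only finitely many of them are equivalent to $H$.
\end{proof}

\begin{lemma}\label{lem:ae}
For fixed $\mu$, almost every $(g,q)$ is generic. For $q=0$, almost every $(\mu,g)$ is generic.
\end{lemma}
\begin{proof}
The first claim holds because the entries of $H$ are obtained from $(g,q)$ by an invertible linear map. For the second, take any symmetric matrix whose off-diagonal entries are negative on $E$ and zero elsewhere. By the Perron--Frobenius theorem, its least eigenvalue $s$ has a positive eigenvector $\sqrt\mu$. So the matrix equals $H+sI$ for some $(\mu,g)$ with $q=0$. Hence every nonzero rational polynomial in the entries of $H+sI$ is a nonzero analytic function of $(\mu,g,s)$, and vanishes only on a null set. There are countably many such polynomials, and Fubini's theorem finishes the proof.
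\end{proof}

We shall use the following standard expansion.

\begin{lemma}\label{lem:pert}
Let $D$ be a complex diagonal matrix close to a fixed one with distinct entries. Let $A$ be a small complex symmetric matrix with zero diagonal. For each $x$, the matrix $D+A$ has a simple eigenvalue $\nu_x=D_x+O(|A|^2)$ and an eigenvector $\psi_x$ with $\psi_x^T\psi_x=1$ and $\psi_x(x)=1+O(|A|^2)$. Both are holomorphic in $(D,A)$, and
\begin{equation}\label{eq:walk}
\psi_x(y)=\psi_x(x)\sum\ \prod_{i=1}^k\frac{A_{y_{i-1}y_i}}{\nu_x-D_{y_i}},
\end{equation}
where the sum is over the walks $x=y_0,\dots,y_k=y$ that do not return to $x$.
\end{lemma}
\begin{proof}
Holomorphy follows from the implicit function theorem. Iterating the identity $(\nu_x-D_y)\psi_x(y)=\sum_zA_{yz}\psi_x(z)$ for $y\neq x$ gives \eqref{eq:walk}. In particular, $\psi_x(y)=O(|A|)$ for $y\ne x$. The same identity at $y=x$ and the normalization give the two estimates.
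\end{proof}

\section{The Linearized Problem}\label{sec:lin}

Let $G=(X,E)$ be a graph, not necessarily connected, and let $W\subseteq X$. Let $\cS(E)$ be the space of real symmetric matrices whose off-diagonal entries vanish outside $E$. An element of $\cS(E)$ is \emph{generic} if its $|X|+|E|$ coordinates are algebraically independent. Let $\cK(W)$ be the space of real skew-symmetric matrices $K$ with $Ke_w=0$ for all $w\in W$.

\begin{definition}
Let $F$ be a set of pairs of vertices. We call $(G,W)$ \emph{$F$-rigid} if there is $H\in\cS(E)$ such that
\begin{equation}\label{eq:rigid}
K\in\cK(W),\quad[H,K]\in\cS(E\cup F)\quad\Longrightarrow\quad K=0.
\end{equation}
For $F=\emptyset$ we say \emph{rigid}.
\end{definition}

Property \eqref{eq:rigid} says that some minor, which is an integer polynomial in $H$, is nonzero. If it holds for one $H$, it therefore holds for every generic $H$.

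\begin{lemma}\label{lem:mono}
\begin{enumerate}[(1)]
\item Enlarging $W$ preserves rigidity.
\item If $w\in W$ and $(G-w,W\setminus\{w\})$ is rigid, then $(G,W)$ is rigid.
\item Edges inside $W$, and vertices of $W$ with no neighbour outside $W$, do not affect rigidity.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear. Put $U=X\setminus W$, and let $C$ be the $U\times W$ block of $H$. The blocks of $[H,K]$ on $U\times U$, $U\times W$ and $W\times W$ are $[H_U,K_U]$, $-K_UC$ and $0$. This gives the other two claims.
\end{proof}

\subsection{Disjoint paths}

A set $Z$ is \emph{linked} to $W$ if there are $|Z|$ disjoint paths from $Z$ to $W$. Paths of length zero are allowed.

\begin{lemma}\label{lem:add}
Let $x\notin W$, let $F$ be a set of pairs containing $x$, and let $Z$ be the set of vertices joined to $x$ in $E\cup F$. If $(G-x,W)$ is rigid and $Z$ is linked to $W$ in $G-x$, then $(G,W)$ is $F$-rigid.
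\end{lemma}
\begin{proof}
Let $H_0$ be generic on $G-x$. The $W\times Z$ block of $H_0^{-1}$ is injective. It suffices to check this for one matrix, and we take $I-P/3$, where $P$ is the adjacency matrix of the union of the linking paths. Its inverse has positive entries within each path and zero entries between different paths, which proves the claim.

Now take $H=H_0\oplus0$. For $K\in\cK(W)$ we have
\[
K=\begin{pmatrix}K_0&k\\-k^T&0\end{pmatrix},\qquad
[H,K]=\begin{pmatrix}[H_0,K_0]&H_0k\\k^TH_0&0\end{pmatrix}.
\]
If $[H,K]\in\cS(E\cup F)$, then $K_0=0$ and $H_0k$ is supported in $Z$. Since $k=H_0^{-1}(H_0k)$ vanishes on $W$, we get $k=0$.
\end{proof}

\begin{proposition}\label{prop:cubic}
Let $G$ be a $3$-connected cubic graph, and let $u,r,t$ be a path in $G$. Then $(G-u,\{r,t\})$ is rigid.
\end{proposition}
\begin{proof}
We use the following theorem on $3$-connected graphs \cite{CM}, in the form given in \cite[Section 3]{Schm}. There are a cycle $P_0$ through the edge $rt$ and paths $P_1,\dots,P_k$, together covering all vertices, with these properties. For $i\geqslant1$, the path $P_i$ has inner vertices and meets $G_{i-1}=P_0\cup\dots\cup P_{i-1}$ exactly in its two ends. The only inner vertex of $P_k$ is $u$. For $i<k$, every inner vertex of $P_i$ has a neighbour outside $G_i$; here all vertices of $P_0$ count as inner. Note that each $G_i$ is $2$-connected.

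Start with the edge $rt$, which is trivially rigid. Add the inner vertices of the paths $P_0-rt,P_1,\dots,P_{k-1}$, in order along each path. Since $G$ is cubic, each new vertex has exactly one earlier neighbour, except that the last vertex of each path has two. The two ends of each path are linked to $\{r,t\}$ in the preceding graph, by Menger's theorem. Prolonging one of the linking paths shows that the earlier neighbours of every new vertex are linked to $\{r,t\}$. So Lemma \ref{lem:add} applies at each step.
\end{proof}

For $x\in\{0,\dots,n\}^d$, let $|x|$ be the sum of the coordinates.

\begin{proposition}\label{prop:box}
Let $G$ be as in Assumption \ref{ass}(3). Put $Y_k=\{x:|x|\geqslant k\}$ and $B_1=\{x:|x|=nd-1\}$. Then $(G[Y_k],B_1)$ is rigid for $0\leqslant k\leqslant nd-1$.
\end{proposition}
\begin{proof}
Start with $B_1$. Using Lemma \ref{lem:add}, add $o=(n,\dots,n)$, and then the other vertices $x$ in order of decreasing $|x|$. The earlier neighbours of $x$ are obtained by raising one coordinate in $J=\{i:x_i<n\}$. We must link them to $B_1$.

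For $i\in J$, go from $x$ to $o$ by raising the coordinates in $J$ to $n$ one after another, in cyclic order starting from $i$. Consider an inner vertex of this path. Either the changed coordinates form a proper cyclic interval of $J$ that begins at $i$, or all have been changed and the only one below $n$ is the predecessor of $i$. In both cases the vertex determines $i$. So deleting $x$ and $o$ from these paths gives the required linkage.
\end{proof}

\subsection{Shortest paths}

Put $U=X\setminus W$, and give each edge $e$ that meets $U$ a positive integer length $\ell_e$. A \emph{route} from $x\in U$ to $a\in W$ is a path that meets $W$ only in $a$. If the shortest route is unique, we denote it by $\gamma(x,a)$ and its length by $r(x,a)$.

\begin{lemma}\label{lem:routes}
If every edge that meets $U$ is the first edge of some $\gamma(x,a)$, then $(G,W)$ is rigid.
\end{lemma}
\begin{proof}
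Put $H_{xx}=h_x$ for $x\in U$, with distinct $h_x$. Put $H_{xy}=-c_et^{\ell_e}$, with $c_e>0$, for the edges $e=xy$ that meet $U$. All other entries are zero. For small $t$, let $\nu_x,\psi_x$ be given by Lemma \ref{lem:pert} for $H_U$, and define
\begin{equation}\label{eq:Ft}
\mathcal F_t(c,h)=\Big((\nu_x)_{x\in U},\ \big(t^{-r(x,a)}\langle He_a,\psi_x\rangle\big)_{(x,a)}\Big).
\end{equation}
Here $(x,a)$ runs over the pairs with a unique shortest route. By \eqref{eq:walk}, this map extends analytically to $t=0$, where its components are $h_x$ and
\begin{equation}\label{eq:F0}
-\prod_{e\in\gamma(x,a)}c_e\prod_{y\in\gamma(x,a)\setminus\{x,a\}}\frac1{h_y-h_x}.
\end{equation}
From these we recover $h$ and the product of the $c_e$ along each $\gamma(x,a)$. Removing the first edge of $\gamma(x,a)$ leaves either the vertex $a$ or another unique shortest route. So each $c_e$ is such a product or a quotient of two. Thus $\mathcal F_0$ has a smooth left inverse. Hence, at a given $(c,h)$, the differential of $\mathcal F_t$ is injective for small $t>0$. Fix such a $t$.

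Let $K\in\cK(W)$ with $[H,K]\in\cS(E)$. Since $[H,K]$ vanishes on $W\times W$, it is a variation of $(c,h)$. It is also tangent to the curve $e^{-sK}He^{sK}$, along which the Dirichlet data of $U$ are constant. So $[H,K]=0$. Then $K_U$ is skew-symmetric and commutes with $H_U$, which has simple spectrum. Therefore $K=0$.
\end{proof}

For planar graphs, suitable lengths come from Schnyder woods. Let $\Gamma$ be a $3$-connected plane graph with $m$ bounded faces and outer triangle $a_1a_2a_3$. By \cite{Schn} for triangulations, and by \cite{Fe1} and \cite[Chapter 2]{Fe2} in general, there are the following objects. Each vertex $x$ has a region vector $p(x)\in\Z_{\geqslant0}^3$ with coordinate sum $m$, and $p_i(a_i)=m$. Each $x\neq a_i$ has a neighbour $\pi_i(x)$, its parent in colour $i$. They satisfy:
\begin{enumerate}[(S1)]
\item Every edge has the form $\{x,\pi_i(x)\}$.
\item If $y=\pi_i(x)$, then $p_i(y)>p_i(x)$, and $p_j(y)\leqslant p_j(x)$ for $j\neq i$.
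\item If in addition $x$ is not a parent of $y$, then the last two inequalities are strict.
\end{enumerate}

\begin{lemma}\label{lem:schnyder}
Let $W=\{a_1,a_2,a_3\}$ and $\ell_{xy}=\max_i|p_i(x)-p_i(y)|$. For adjacent $x,y$,
\begin{equation}\label{eq:tight}
p_i(y)-p_i(x)=\ell_{xy}\quad\Longleftrightarrow\quad y=\pi_i(x).
\end{equation}
For every inner vertex $x$, the route $\gamma(x,a_i)$ exists, is obtained by iterating $\pi_i$, and has length $m-p_i(x)$. The hypothesis of Lemma \ref{lem:routes} holds.
\end{lemma}
\begin{proof}
If $y=\pi_k(x)$, then only $p_k$ increases from $x$ to $y$. It increases by $\ell_{xy}$, since the coordinate sum is constant. If $y$ is not a parent of $x$, then by (S1) and (S3) two coordinates increase, each by less than $\ell_{xy}$. This proves \eqref{eq:tight}.

Iterating $\pi_i$ increases $p_i$, so it leads from $x$ to $a_i$ and avoids the other two outer vertices. This route has length $m-p_i(x)$, and by \eqref{eq:tight} every other route is longer. An edge between inner vertices begins such a route by (S1). An edge $xa_i$ has length $m-p_i(x)$, so $a_i=\pi_i(x)$.
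\end{proof}

\begin{proposition}\label{prop:planar}
Let $G$ be a plane graph, and let $W$ be a set of at least three vertices on its outer face. If $|\p U|\geqslant3$ for every nonempty $U\subseteq X\setminus W$, then $(G,W)$ is rigid.
\end{proposition}
\begin{proof}
Delete the edges inside $W$. Add a vertex $z$ in the outer face and join it to all of $W$. Then join consecutive neighbours of $z$ by edges drawn next to the spokes. The resulting plane graph $\Gamma$ contains a wheel on $W\cup\{z\}$, and the faces at $z$ are triangles.

After any two vertices are deleted, the rest of the wheel is connected. Another component would be a set $U\subseteq X\setminus W$ with $|\p U|\leqslant2$. So $\Gamma$ is $3$-connected. Take a face at $z$ as the outer triangle $a_1a_2a_3$. By Lemmas \ref{lem:routes} and \ref{lem:schnyder}, $(\Gamma,\{a_1,a_2,a_3\})$ is rigid. By Lemma \ref{lem:mono}, so are $(\Gamma,W\cup\{z\})$ and $(G,W)$.
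\end{proof}

\section{The Inverse Spectral Problem}\label{sec:inv}

\subsection{Matching the vertices of an unknown graph}\label{sec:match}

In this subsection $(G,B)$ is rigid, its coefficients are generic, and $(\GG',q')$ has the same data and satisfies $|E'|\leqslant|E|$. After adding the same multiple of $I$ to $H$ and $H'$, we may assume that $H$ is generic in $\cS(E)$. Let $O$ be as in \eqref{eq:conj}, and let $v_y=Oe_y$ be its columns.

We call a vertex $x$ \emph{matched} if $e_x=\pm v_y$ for some $y$. Let $W\supseteq B$ be the set of matched vertices. The remaining columns of $O$ form an orthonormal basis of $\R^{X\setminus W}$. If $W=X$, then $O$ is a signed permutation matrix. The off-diagonal entries of $H$ and $H'$ are nonpositive, so the two pairs are then equivalent. Our aim is therefore to prove that $W=X$.

The next lemma says that every variation of the unknown operator can be imitated on $G$.

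\begin{lemma}\label{lem:key}
We have $|E'|=|E|$, and for given $H$ there are only finitely many possible $H'$. For every $S\in\cS(E')$ there is $K\in\cK(W)$ such that
\begin{equation}\label{eq:key}
[H,K]-OSO^T\in\cS(E).
\end{equation}
\end{lemma}
\begin{proof}
We use derivations $\delta:\R\to\R$ of the field $\R$, applied to matrices entry by entry. Recall that a derivation can be prescribed arbitrarily on algebraically independent numbers. Recall also that a number is algebraic over a subfield if it is killed by all derivations that vanish on that subfield.

Given $\delta$, put $K=(\delta O)O^T$. This matrix is skew-symmetric and satisfies $Kv_y=\delta v_y$, so $K\in\cK(W)$. Applying $\delta$ to \eqref{eq:conj} gives
\begin{equation}\label{eq:der}
[H,K]=O(\delta H')O^T-\delta H,\qquad\delta H\in\cS(E).
\end{equation}
If $\delta H'=0$, then $K=0$ by rigidity, and so $\delta H=0$. Hence the entries of $H$ are algebraic over the field $\Q(H')$ generated by the entries of $H'$. Thus
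\[
N+|E|\leqslant\operatorname{trdeg}\Q(H,H')=\operatorname{trdeg}\Q(H')\leqslant N+|E'|\leqslant N+|E|.
\]
It follows that $|E'|=|E|$, that $H'$ is generic in $\cS(E')$, and that its entries are algebraic over $\Q(H)$. The possible $H'$ form a countable semialgebraic set, which is finite. Finally, choose $\delta$ with $\delta H'=S$. Then \eqref{eq:der} gives \eqref{eq:key}.
\end{proof}

We call $w\in W$ \emph{removable} if $(G-w,W\setminus\{w\})$ is rigid. Let $P(w)$ be the set of neighbours of $w$ in $G$ that lie outside $W$.

\begin{lemma}\label{lem:strip}
\begin{enumerate}[(1)]
\item If $w,w'$ are removable, possibly equal, then $P(w)\cap P(w')$ is not a single vertex.
\item If $w$ is removable and $P(w)$ consists of two nonadjacent vertices $x,x'$, then $(G,W)$ is not $\{xx'\}$-rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V(w)$ be the set of columns $v\in\R^{X\setminus W}$ of $O$ with $\langle He_w,v\rangle\neq0$. We first show that, for removable $w$,
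\begin{equation}\label{eq:support}
\operatorname{supp}v\subseteq P(w)\qquad\text{for all }v\in V(w).
\end{equation}
Write $v=v_y$ and $e_w=\pm v_z$. Then $H'_{yz}=\langle Hv_z,v_y\rangle\neq0$, so $yz\in E'$. Lemma \ref{lem:key} with $S=\pm(e_ze_y^T+e_ye_z^T)$ gives $K\in\cK(W)$ such that
\[
[H,K]-(e_wv^T+ve_w^T)\in\cS(E).
\]
Delete the row and column of $w$. The second term disappears, and the first becomes the commutator of the two submatrices, because $Ke_w=0$. The submatrix of $H$ is generic on $G-w$, so $K=0$. Hence $e_wv^T+ve_w^T\in\cS(E)$, which gives \eqref{eq:support}.

(1) Suppose that $P(w)\cap P(w')=\{x\}$. The projections of $He_w$ and $He_{w'}$ onto $\R^{X\setminus W}$ have inner product $H_{wx}H_{w'x}\neq0$. Expanding in the columns of $O$, we find $v\in V(w)\cap V(w')$. By \eqref{eq:support}, $v=\pm e_x$. This contradicts $x\notin W$.

(2) The projection of $He_w$ onto $\R^{X\setminus W}$ is nonzero, so there is $v=v_y\in V(w)$. Lemma \ref{lem:key} with $S=e_ye_y^T$ gives $K\in\cK(W)$ with $[H,K]-vv^T\in\cS(E)$. By \eqref{eq:support}, $[H,K]\in\cS(E\cup\{xx'\})$. If $(G,W)$ were $\{xx'\}$-rigid, we would get $K=0$ and then $v(x)v(x')=0$. So $x$ or $x'$ would be matched, a contradiction.
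\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $A,A'$ be the off-diagonal parts of $H,H'$. There are only countably many choices of $A'$, so we may fix one. For complex diagonal matrices $D,D'$, call $D'$ a \emph{partner} of $D$ if $D+A$ and $D'+A'$ have the same characteristic polynomial, and the same is true after deleting the row and column of $a$. Call the partner \emph{trivial} if the two matrices are conjugate by a permutation that fixes $a$. By Lemma \ref{lem:conj}, it suffices to show that the matrices $D$ with a nontrivial partner lie in a proper algebraic subset of $\mathbb C^X$.

Suppose not. These matrices form a constructible set by Chevalley's theorem, so this set contains $\{f\neq0\}$ for some nonzero polynomial $f$. Choose a real diagonal matrix $\Lambda$ with $f(\Lambda)\neq0$ whose entries are algebraically independent over $\mathbb F=\Q(A,A')$. For all small $\eps>0$, the matrix $\Lambda/\eps$ has a nontrivial partner $D^\eps/\eps$. Put
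\[
M=\Lambda+\eps A,\qquad M'=D^\eps+\eps A'.
\]

\emph{Step 1: the diagonals are close.} The common eigenvalues are $\nu_x=\Lambda_x+O(\eps^2)$. Each lies in one of the $N$ Gershgorin discs of $M'$. These discs have radius $O(\eps)$, so each contains exactly one eigenvalue. Comparing traces gives $D^\eps_a=\Lambda_a$. Pass to a sequence $\eps\to0$ and relabel the second graph by a permutation fixing $a$, so that $D^\eps\to\Lambda$. Lemma \ref{lem:pert} now gives $D^\eps=\Lambda+O(\eps^2)$.

\emph{Step 2: the sums over short paths agree.} Let $\psi_x,\psi'_x$ be the eigenvectors from Lemma \ref{lem:pert}. The quotient of the two characteristic polynomials associated with $M$ is $((z-M)^{-1})_{aa}$, and its residue at $\nu_x$ is $\psi_x(a)^2$. The same holds for $M'$. Hence $\psi'_x(a)=\pm\psi_x(a)$, and along a subsequence the signs do not depend on $\eps$.

Fix $x\neq a$, and let $d(x)$ be its distance from $a$ in $G$. For a path $\gamma$, let $A_\gamma$ be the product of the entries of $A$ along it. Put $\tau_y=(\Lambda_x-\Lambda_y)^{-1}$ for $y\neq x$, and
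\[
\sigma_k(x)=\sum_\gamma A_\gamma\prod_{y\in\gamma\setminus\{x\}}\tau_y,
\]
where $\gamma$ runs over the paths with $k$ edges from $x$ to $a$. A walk from $x$ to $a$ with at most $d(x)+1$ edges is a path. So \eqref{eq:walk} gives
\[
\psi_x(a)=\eps^{d(x)}\sigma_{d(x)}(x)+\eps^{d(x)+1}\sigma_{d(x)+1}(x)+O(\eps^{d(x)+2}).
\]
By Step 1, the same expansion holds for $\psi'_x(a)$, with $d'$ and $\sigma'_k$ defined by $A'$ and the same $\tau_y$. The $\tau_y$ are algebraically independent over $\mathbb F$, so both leading coefficients are nonzero. Therefore $d'(x)=d(x)$, and
\begin{equation}\label{eq:sigma}
\sigma'_k(x)=\pm\sigma_k(x),\qquad k=d(x),\ d(x)+1,
\end{equation}
as polynomials in the $\tau_y$.

\emph{Step 3: the graphs agree.} Let $x\neq a$ and $y\neq x$ satisfy $d(y)\in\{d(x)-1,d(x)\}$. Choose a shortest path $\beta$ from $a$ to $y$ in $G$. It avoids $x$ and has one vertex at each distance $0,\dots,d(y)$ from $a$. In either graph, a path from $a$ to $x$ whose other vertices are exactly those of $\beta$ must visit them in order of distance. The coefficient of $\prod_{z\in\beta}\tau_z$ in \eqref{eq:sigma} therefore gives
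\[
|A_\beta A_{yx}|=|A'_\beta A'_{yx}|.
\]
The same identity, applied to $y$ and its predecessor on $\beta$, gives $|A'_\beta|=|A_\beta|\neq0$. (For $y=a$ both products are $1$.) So $|A_{xy}|=|A'_{xy}|$. This covers every edge of either graph. All entries are nonpositive, so $A=A'$.

Finally, for small $\eps$ the map $D\mapsto(\nu_x(D+\eps A))_x$ is $C^1$-close to the identity on a fixed ball around $\Lambda$, and hence injective there. Thus $D^\eps=\Lambda$. So the partner is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We may assume that $B\neq X$. In each case we check that $(G,B)$ is rigid, so that Section \ref{sec:match} applies, and then show that $W=X$.

\emph{Case (1).} Edges inside $B$ affect neither rigidity nor the sets $P(w)$, so we ignore the additional edges. We have $|B|\geqslant4$. By Proposition \ref{prop:planar}, $(G,B)$ is rigid, and so is $(G-w,B\setminus\{w\})$ for every vertex $w$. Hence every matched vertex is removable.

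No triangle has a vertex in its interior, since the enclosed set would have at most three neighbours. So the common neighbours of the ends of an edge are exactly the third vertices of the one or two bounded faces at that edge. Some outer edge has both ends in $B$. By Lemma \ref{lem:strip}(1), the third vertex of its face is matched. For the same reason, if all vertices of a bounded face are matched, then so are all vertices of each adjacent bounded face. The bounded faces are connected through their edges, so $W=X$.

\emph{Case (2).} The graph is cubic and $3$-edge-connected, hence $3$-connected. We claim that
\begin{equation}\label{eq:four}
|\p U|\geqslant4\qquad\text{for }U\subseteq X\setminus B,\ |U|\geqslant2.
\end{equation}
Otherwise $U'=X\setminus(U\cup\p U)$ is nonempty, as $|B|\geqslant4$. Then $\p U$ has three vertices, each with neighbours in both $U$ and $U'$. Add to $U$ those that have two neighbours in $U$. Exactly three edges leave the resulting set, so its complement is a single vertex. Thus $|U'|=1$ and all three vertices were added. So $U'\cup\p U$ induces a star. This star contains $B$, although $B$ contains a path on four vertices. This proves \eqref{eq:four}.

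By Proposition \ref{prop:cubic} and Lemma \ref{lem:mono}, $(G,B)$ is rigid. Suppose that $W\neq X$. The component of $G[W]$ containing the given path has a vertex $w$ with $P(w)\neq\emptyset$. This component is not a star, so it contains a path $w,r,t$. Hence $w$ is removable by Proposition \ref{prop:cubic}, and $|P(w)|\leqslant2$. By Lemma \ref{lem:strip}(1), $P(w)$ consists of two vertices $x,x'$. They are not adjacent, by \eqref{eq:four}.

Proposition \ref{prop:cubic} for the path $x,w,r$ shows that $(G-x,W)$ is rigid. Let $Z$ consist of $x'$ and the three neighbours of $x$. Then $Z$ is linked to $B$ in $G-x$. Otherwise, by Menger's theorem, a set $T$ of at most three vertices meets all paths from $Z$ to $B$ in $G-x$. In that case $x$, together with the vertices reachable from $Z\setminus T$ in $G-x-T$, would violate \eqref{eq:four}. So $(G,W)$ is $\{xx'\}$-rigid by Lemma \ref{lem:add}. This contradicts Lemma \ref{lem:strip}(2).

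\emph{Case (3).} By Proposition \ref{prop:box} with $k=0$, $(G,B)$ is rigid. Let $u_1,\dots,u_d$ be the unit vectors of $\Z^d$. Let $1\leqslant k\leqslant nd-2$, and suppose that all $x$ with $|x|<k$ are matched. This is true for $k=1$. By Proposition \ref{prop:box} and Lemma \ref{lem:mono}, all these vertices are removable. We use Lemma \ref{lem:strip}(1) to show that every $x$ with $|x|=k$ is matched.

For $k=1$, take $w=w'=0$, which has at most one neighbour outside $W$. Now let $k\geqslant2$. If $x$ has two nonzero coordinates $i,j$, take $w=x-u_i$ and $w'=x-u_j$. Their common neighbours are $x$ and the matched vertex $x-u_i-u_j$. If $x=ku_i$, take $w=w'=(k-1)u_i$, all of whose other neighbours have now been matched.

By induction, every $x$ with $|x|\leqslant nd-2$ is matched. Those with $|x|=nd-1$ belong to $B$. The one remaining vertex is matched because $O$ is orthogonal.
\end{proof}

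\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that no triangle has a vertex in its interior, and let $U\subseteq X\setminus B$ be nonempty. A vertex of $U$ lies in a bounded face of $G-U$, and the boundary of that face contains a cycle enclosing it. Each edge of this cycle lies on a face of $G$ whose third vertex is in $U$. So the cycle lies in $\p U$, and $|\p U|\geqslant4$. Theorem \ref{thm:real} applies.

Conversely, let a triangle $a_1a_2a_3$ enclose a set $U\neq\emptyset$. The graph $\Gamma=G[U\cup\{a_1,a_2,a_3\}]$ is a triangulation, hence $3$-connected. Give it the lengths of Lemma \ref{lem:schnyder}. By Euler's formula, exactly $3|U|$ edges meet $U$. So each of them equals $\{x,\pi_i(x)\}$ for exactly one pair $(x,i)$ with $x\in U$. Inner vertices have degree at least $4$, so some edge lies inside $U$. Let $i$ be its colour, and choose $x\in U$ such that $\gamma(x,a_i)$ has the largest number of edges. Then $x\not\sim a_i$, and $x\neq\pi_i(y)$ for all $y\in U$.

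Form $\Gamma'$ by replacing the edge $\{x,\pi_i(x)\}$ with an edge $xa_i$ of length $m-p_i(x)$. The deleted edge was used only by $\gamma(x,a_i)$, and the new edge can occur only in routes to $a_i$. By \eqref{eq:tight}, all shortest routes in $\Gamma'$ are still unique and have the same lengths. They are also the same paths, except that $\gamma(x,a_i)$ is now the new edge.

Let $\mathcal F_t,\mathcal F'_t$ be the maps \eqref{eq:Ft} for $\Gamma,\Gamma'$. Each has $4|U|$ variables and $4|U|$ components, so $\mathcal F_0$ and $\mathcal F'_0$ are local diffeomorphisms. Choose distinct numbers $h_y$ with $h_x$ the smallest, and let $c\equiv1$. Let $c'=1$ on the old edges, and
\[
c'_{xa_i}=\prod_{y\in\gamma(x,a_i)\setminus\{x,a_i\}}(h_y-h_x)^{-1}>0,
\]
where the route is taken in $\Gamma$. By \eqref{eq:F0}, $\mathcal F_0(c,h)=\mathcal F'_0(c',h)$. By the implicit function theorem, for a small fixed $t>0$ and all $(\tilde c,\tilde h)$ near $(c,h)$, there is $(\tilde c',\tilde h')$ with $\tilde c'>0$ and $\mathcal F_t(\tilde c,\tilde h)=\mathcal F'_t(\tilde c',\tilde h')$. The exponents $r(\cdot,\cdot)$ agree, so the two matrices have the same Dirichlet data on $U$.

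Let $G'$ be obtained from $G$ by the same replacement, and choose the entries outside the rows and columns of $U$ in the same way for both graphs. We obtain a nonempty open set of matrices $H$ on $G$, each having the same boundary spectral data as a matrix $H'$ with positive weights on $G'$. The graph $G'$ is connected and $|E'|=|E|$. We may shrink the open set so that the diagonal entries of $H$ are distinct. An equivalence would then fix $a_i$, because $H'_{a_ia_i}=H_{a_ia_i}$. But $a_i$ has larger degree in $G'$ than in $G$. So the pairs are not equivalent. Since the open set contains generic matrices, $B$ does not generically determine $G$.
\end{proof}

\end{document}
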